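\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
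\newcommand{\st}{\mathrm{st}}

\title[The higher level Ikeda type lift for $E_7$]
{An elementary proof of the higher level Ikeda type lift for the exceptional group of type $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim and Yamauchi lifted every elliptic newform of weight $k\ge 2$ without supercuspidal local components to
cusp forms of weight $k+8$ on the exceptional tube domain. We give a direct proof of their theorem.
The transformation law of the lift comes from a $p$-adic Gauss integral, Poisson summation, and the
transformation law of the newform. We use neither the Jacobi group and its Weil representation, nor the uniqueness
of degenerate Whittaker models, nor the theory of Siegel series. The facts needed about the degenerate principal series
are proved along the way.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

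Let $\bG$ be the group of similitudes of type $E_{7,3}$ over $\Q$, with similitude character $\lambda$, and let
$\T\subset\C^{27}$ be its tube domain. The kernel $\bG'$ of $\lambda$ is the simply connected group of Baily \cite{B},
and $\bG/\mathbb G_m=E_{7,3}^{\rm ad}$.
Ikeda \cite{I2} lifted elliptic cusp forms of level one to Siegel cusp forms by means of Eisenstein series, and Kim and
Yamauchi \cite{KY1} did the same for $\T$. Ikeda and Yamana \cite{IY,Y} then reached arbitrary level for symplectic,
quaternionic and unitary groups, by writing the Fourier coefficients of the lift as degenerate Whittaker functions.
Kim and Yamauchi \cite{KY2} carried that method over to $\T$. As far as we know, theirs is the only proof
available for $\T$ in higher level. The purpose of this paper is to give a simpler one.

To state the theorem, let $f$ be an elliptic newform of weight $k\ge2$, of any level and character. Let
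$\pi=\pi_\infty\otimes\pi_\f$ be the unitary cuspidal representation of $GL_2(\A)$ attached to $f$, and $\chi$ its central character.
Assume that no $\pi_p$ is supercuspidal. Then $\pi_p$ is the unique irreducible submodule of a principal series
${\rm Ind}(\mu_{1p},\mu_{2p})$ of one of the following two kinds:
\begin{itemize}
\item $\mu_{1p}$ and $\mu_{2p}$ are unitary;
\item $\mu_{1p}=\omega_p|\cdot|^{1/2}$ and $\mu_{2p}=\omega_p|\cdot|^{-1/2}$ with $\omega_p$ unitary (the Steinberg case).
\end{itemize}
Put
$$\mu_p=\mu_{1p}\mu_{2p}^{-1},\qquad c(r)=\prod_{p<\infty}\mu_{2p}(r)\quad(r\in\Q_{>0}).$$
Let $L(s,\mu_p)$ be $(1-\mu_p(p)p^{-s})^{-1}$ or $1$, according as $\mu_p$ is unramified or not. Let $\psi=\prod_v\psi_v$ be the
character of $\A/\Q$ with $\psi_\infty(x)=\e(x)=e^{2\pi\sqrt{-1}x}$.

Let $\J$ be the exceptional Jordan algebra and $\bP=\bM\bN$ the Siegel parabolic subgroup, so that $\bN=\{\n(Z): Z\in\J\}$.
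The character $\nu$ of $\bP$ and the Weyl element $\iota$ are recalled in Section \ref{group}. The normalized induced representation
$$I_p={\rm Ind}_{\bP(\Q_p)}^{\bG(\Q_p)}(\mu_p\circ\nu)(\mu_{2p}\circ\lambda)$$
has a unique irreducible submodule $A_p$, and $A_p=I_p$ outside the Steinberg case (Proposition \ref{sub}).
For $\phi_p\in I_p$ and invertible $B\in\J(\Q_p)$, put
$$w_B(\phi_p)=|\det B|_p^{\frac92}\prod_{i=0}^2L(9-4i,\mu_p)\int_{\J(\Q_p)}\phi_p(\iota\,\n(Z))\overline{\psi_p((B,Z))}\,dZ,$$
where the integral is taken over any sufficiently large lattice. Let $A_\f=\bigotimes'_pA_p$. For $\phi=\otimes_p\phi_p\in A_\f$ define
\begin{equation}\label{lift}
F_\phi(Z)=\sum_{B\in\J(\Q)_{>0}}c(\det B)\det(B)^{\frac k2+4}\Big(\prod_pw_B(\phi_p)\Big)\e((B,Z)),\qquad Z\in\T,
\end{equation}
and extend linearly in $\phi$. Let $\Pi_\infty$ be the lowest weight representation of scalar weight $k+8$
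(a holomorphic discrete series when $k\ge10$), and let $S_{k+8}(\T)$ be the space of cusp forms of weight $k+8$ and of all levels.

\begin{theorem}[{cf. \cite[Theorem 1.1]{KY2}}]\label{main}
The representation $\Pi=\Pi_\infty\otimes A_\f$ is an irreducible cuspidal automorphic representation of $\bG(\A)$ with central character $\chi$.
More precisely:
\begin{enumerate}
\item For every $\phi\in A_\f$, the series $F_\phi$ converges and lies in $S_{k+8}(\T)$. It is a Hecke eigenform at each prime at which $\phi$ is spherical.
\item The adelic form $\widetilde F_\phi$ of the series, given by \eqref{adelic}, defines a $\bG(\A_\f)$-equivariant embedding of $A_\f$
in the space of cusp forms, and $\widetilde F_\phi$ generates $\Pi$ for every $\phi\ne0$. If $f$ is non-CM, then $F_\phi$ itself is non-zero for every $\phi\neq0$.
\item If $\chi=\eta^2$ for a Hecke character $\eta$, then $\Pi\otimes(\eta^{-1}\circ\lambda)$ is a cuspidal automorphic representation of
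$E_{7,3}^{\rm ad}(\A)$, and it is given by the same series $F_\phi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two comments on the formulation are needed.

(a) In \cite{KY2} the theorem is stated on the adjoint group for every $\chi$. However, the character $\nu$ used there, with $\delta_\bP=|\nu|^{18}$,
is a character of $\bP\cap\bG'$, and the central element $-1\in\bG'(\Q_p)$ acts on the induced representation by
$\mu_p(-1)=\chi_p(-1)$. So the statement on the adjoint group makes sense only if $\chi_p(-1)=1$ for all $p$, that is, only if $\chi$ is a square.
In that case it is (3). Working on $\bG$, as in \cite{KK}, covers every $\chi$.
The restriction of $A_p$ to $\bG'(\Q_p)$ is the representation called $I(0,\mu_p)$, or $A(|\cdot|_p)$ in the Steinberg case, in \cite{KY2}.
(A unique irreducible $\bG'(\Q_p)$-submodule is automatically stable under $\bG(\Q_p)$.)

(b) The series \eqref{lift} is that of \cite[Section 8.1]{KY2}. At a prime where $\phi_p$ is the normalized spherical vector,
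only $p$-integral $B$ contribute, and $w_B(\phi_p)=1$ if $p\nmid\det B$. By \eqref{fphi}, the numbers $c(r)$ serve as the constants
$c_r$ of \cite[Section 6]{KY2}, for all constituents of $\pi|_{SL_2(\A)}$ at once.
\end{remark}

As in all the works above, the problem is to prove a transformation law under a single element $\sigma$, which acts by $t\mapsto-1/t$ on
one diagonal entry. The proof in \cite{KY2} integrates the series against theta functions on a Heisenberg group. It unfolds this integral,
matches it with $p$-adic and real Fourier--Jacobi integrals, and then recovers the series from its theta decomposition. It also relies on Weissman's
analysis of the degenerate principal series \cite{W}, on Karel's uniqueness theorem \cite{Ka2}, on bounds for Siegel series and for ramified
Whittaker functions, and on a computation of $c_r$ with local newforms.

We replace all of this by two observations about $\phi_p$, regarded as a function on $\J(\Q_p)$.
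First, its Fourier transform is invariant under a compact group with open orbits. This gives the existence of $w_B$,
a polynomial bound, and the submodule $A_p$. Second, once the upper $2\times2$ block of $B$ is fixed, the Fourier transform is a finite sum
of products of a Schwartz function and a Whittaker function of $GL_2$, and $\sigma$ acts on the two factors separately
(Proposition \ref{factor}). To see this, one cuts $\Q_p$ into the two pieces $|t|\le1$ and $|t|>1$ and uses one Gauss integral.
Each Fourier--Jacobi coefficient of $F_\phi$ is then visibly a sum of products of a theta series and a cusp form in $\pi$.

Several ideas are borrowed. The reduction to $\sigma$ is due to Ikeda \cite{I2}, and the shape of \eqref{lift} to Ikeda and Yamana \cite{IY}.
Yamana \cite{Y} works with similitudes and $GL_2$ in the unitary case. Proposition \ref{factor} is an elementary counterpart of the computation of
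Fourier--Jacobi modules in \cite{I1,W,IY,HS}, and the Gauss integral in it is the split case of Weil's formula \cite{We}.
That Jacquet integrals stabilize is a theorem of Karel \cite{Ka2}, which we reprove with a bound. Proposition \ref{sub} imitates the usual
argument for the Kirillov model of $GL_2$ \cite{JL}.

Sections \ref{group} and \ref{modular} list the standard facts about $\J$, $\bG$ and modular forms that we use.
Section \ref{whittaker} treats $w_B$ and $A_p$, and Section \ref{gl2} recalls the Fourier expansion on $GL_2$.
Section \ref{FJ} contains the factorization, and Section \ref{proof} deduces Theorem \ref{main}.

\section{The exceptional Jordan algebra and the group $\bG$}\label{group}

The material of this section is classical; see \cite{B}, \cite[Sections 2 and 3]{Kr} and \cite{Mc}.

\subsection{The Jordan algebra}
Let $\Ca$ be the definite Cayley algebra over $\Q$, let $\oo$ be a maximal order, and put $\langle a,b\rangle={\rm Re}(\bar ab)$.
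For every prime $p$, the norm form on $\oo_p=\oo\otimes\Z_p$ is a sum of four hyperbolic planes. Let $\J_2$ and $\J$ be the spaces of
hermitian matrices of size $2$ and $3$ over $\Ca$. Their integral lattices are self-dual for the trace form $(\ ,\ )$, and we give these lattices volume $1$ at each $p$. We write
$$Z=(z,y,t)=\begin{pmatrix}z&y\\y^*&t\end{pmatrix}\in\J,\qquad z\in\J_2,\quad y\in\Ca^2.$$
Each $S\in\J_2$ acts on $\Ca^2$ as a symmetric operator. Put $S[y]=\langle Sy,y\rangle=(S,yy^*)$ and $\check S=\tr(S)-S$. Then
$$\check S(Sy)=\det(S)y,\qquad \det Z=t\det z-\check z[y]=t\det(z-yy^*/t).$$
So an element of $\J$ with invertible upper block $S$ is uniquely of the form
$$B(S,x,r)=(S,\,Sx,\,S[x]+r),$$
and
\begin{equation}\label{B}
\det B(S,x,r)=r\det S,\qquad (B(S,x,r),Z)=(S,z)+2\langle Sx,y\rangle+(S[x]+r)t .
\end{equation}
Over $\R$ it is positive definite if and only if $S>0$ and $r>0$.

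For invertible $S=\left(\begin{smallmatrix}s_1&s\\\bar s&s_2\end{smallmatrix}\right)\in\J_2(\Q_p)$, the form $S[y]$ is a sum of eight hyperbolic planes.
Indeed, if $s_1\ne0$, completing the square turns it into a sum of two multiples of the norm form. If $s_1=0$, it vanishes on the subspace $y_2=0$.

Let $\Str$ be the group of $m\in GL(\J)$ such that $\det(mZ)=d(m)\det Z$ for a scalar $d(m)$. It is stable under transposition,
$d({}^tm)=d(m)$, and the determinant of $m$ is $d(m)^9$. By the formula for $\det Z$, it contains the maps
\begin{equation}\label{mx}
(z,y,t)\mapsto(z+xy^*+yx^*+txx^*,\ y+tx,\ t)\qquad(x\in\Ca^2),
\end{equation}
for which $d=1$, and the maps $(z,y,t)\mapsto(az,y,t/a)$, for which $d=a$. We use two normal forms.
\begin{enumerate}[(J1)]
\item Every element of $\J(\Z_p)$ can be made diagonal by $\Str(\Z_p)$ (elementary divisors; see \cite{B,Ka1}).
\item Every invertible $B\in\J(\Q_p)$ can be moved to $\diag(1,1,\det B)$ by some $m\in\Str(\Q_p)$ with $d(m)=1$ (\cite[Section 2]{Kr}).
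As $d$ is surjective, $\Str(\Q_p)$ is transitive on the invertible elements.
\end{enumerate}
Let $Z^\#$ be the adjugate of $Z$, and let $U_h$ be the quadratic representation of $\J$, the analogue of $Z\mapsto hZh$. It is quadratic in $h$ and is defined over $\Z$.
For invertible $B$ we have $U_B\in\Str$ and
\begin{equation}\label{U}
U_B^{-1}=\det(B)^{-2}U_{B^\#},\qquad U_{B+h}U_B^{-1}B=B+2h+U_hB^{-1}.
\end{equation}
For $h\in\J_2$, the operator $U_{(h,0,1)}$ preserves each of the three blocks $z$, $y$, $t$, and $U_{(h,0,0)}$ maps $\J$ into $\J_2$.

\subsection{The group}
The group $\bG$ consists of the automorphisms $g$ of $\Q\oplus\J\oplus\J\oplus\Q$ that multiply Freudenthal's symplectic and quartic forms
by $\lambda(g)$ and $\lambda(g)^2$. Put
$$v(Z)=(1,Z,Z^\#,\det Z),\qquad v_\infty=(0,0,0,1).$$
Then $\bP$ is the stabilizer of the line through $v_\infty$, and it acts on this line by $\nu$. Its modulus character is $\delta_\bP=|\nu^2/\lambda|^9$.
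For a field $K\supset\Q$, let $\mathcal C(K)=\bG(K)v_\infty$. Then $\mathcal C(K)/K^\times=\bG(K)/\bP(K)$, and the vectors $v(Z)$ represent the big cell.
The equation
$$g\,v(Z)=j(g,Z)\,v(gZ)$$
defines a birational action of $\bG$ on $\J$ and its factor of automorphy. We have $\bM=\Str\times\mathbb G_m$, and the elements that we need act as follows:
$$
\begin{array}{c|c|c|c}
g&gZ&j(g,Z)&\lambda(g)\\\hline
\n(X)\in\bN&Z+X&1&1\\
(m,a)\in\bM&mZ&a&a^2d(m)\\
\sigma&(z-yy^*/t,\ y/t,\ -1/t)&t&1
\end{array}
$$
Here $\sigma\in\bG'(\Z)$ is the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the copy of $SL_2$ attached to the entry $t$.
We denote this matrix by $\sigma$ too. The element $\iota\in\bG'(\Z)$ is given by $\iota Z=-Z^{-1}$ and $\iota v(0)=v_\infty$.

By the Bruhat decomposition, the rational points of a maximal parabolic subgroup form a maximal subgroup. Hence $\bG'(K)$ is generated by
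$\sigma$ and $(\bP\cap\bG')(K)$. Moreover $\lambda(\bM(K))=K^\times$. If a superscript $+$ denotes the condition $\lambda>0$, we obtain
\begin{equation}\label{gen}
\bG(\Q_p)=\langle\bP(\Q_p),\sigma\rangle,\qquad\bG(\Q)^+=\langle\bN(\Q),\bM(\Q)^+,\sigma\rangle.
\end{equation}

\section{Modular forms on the exceptional domain}\label{modular}

The group $\bG(\R)^+=\R_{>0}\bG'(\R)$ acts on $\T=\J(\R)+\sqrt{-1}\,\J(\R)_{>0}$. Put
$$(F|_\ell g)(Z)=\lambda(g)^{\ell/2}j(g,Z)^{-\ell}F(gZ).$$
The space $S_\ell(\T)$ consists of the holomorphic $F$ that are fixed by a congruence subgroup of $\bG'(\Z)$ and for which every $F|_\ell\gamma$, $\gamma\in\bG'(\Q)$,
has a Fourier expansion supported on $\J(\Q)_{>0}$. We use the usual dictionary with automorphic forms (cf. \cite{BJ}): if $0\ne F\in S_\ell(\T)$, then
$g\mapsto(F|_\ell g)(\sqrt{-1}\,1_3)$ is a cuspidal automorphic form on $\bG(\R)^+$, and it generates the irreducible lowest weight module of scalar weight $\ell$.
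The representation $\Pi_\infty^{(\ell)}$ of $\bG(\R)$ induced from this module is irreducible, and $\Pi_\infty=\Pi_\infty^{(k+8)}$.

For a vector $\phi$ in any representation, we write $\phi|g$ for $g^{-1}\phi$.

\begin{lemma}\label{dict}
Let $V$ be an irreducible admissible representation of $\bG(\A_\f)$. Let $\phi\mapsto F_\phi$ be a non-zero linear map from $V$ to the holomorphic functions on $\T$
with Fourier expansion supported on $\J(\Q)_{>0}$. Suppose that
\begin{equation}\label{law}
F_\phi|_\ell\gamma=F_{\phi|\gamma}\qquad(\phi\in V,\ \gamma\in\bG(\Q)^+).
\end{equation}
Then $F_\phi\in S_\ell(\T)$, and the formula
\begin{equation}\label{adelic}
\widetilde F_\phi(\gamma g_\infty g_\f)=(F_{g_\f\phi}|_\ell g_\infty)(\sqrt{-1}\,1_3)\qquad(\gamma\in\bG(\Q),\ g_\infty\in\bG(\R)^+,\ g_\f\in\bG(\A_\f))
\end{equation}
embeds $V$ equivariantly in the cusp forms on $\bG(\A)$. For $\phi\ne0$, the form $\widetilde F_\phi$ generates $\Pi^{(\ell)}_\infty\otimes V$.
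\end{lemma}

\begin{proof}
The stabilizer of $\phi$ is open, so \eqref{law} gives $F_\phi\in S_\ell(\T)$. It also shows that \eqref{adelic} is well defined.
The map $\phi\mapsto\widetilde F_\phi$ is equivariant and non-zero, hence injective. The rest is the dictionary, applied to the forms $F_{g_\f\phi}$.
\end{proof}

\section{Degenerate Whittaker functions}\label{whittaker}

In local arguments we drop the index $p$ from $\psi$, $\chi$, $\mu$, $\mu_2$ and $|\cdot|$. We write $\cS(\cdot)$ for spaces of Schwartz functions.
If the integral of a function over a lattice $\Lambda$ is independent of $\Lambda$ for all large $\Lambda$, we denote it by $\int^\st$. Such stable
integrals obey the usual rule for affine changes of variables.

\subsection{Degenerate principal series}
We realize $I_p$ as the space of locally constant functions $\phi$ on $\mathcal C(\Q_p)$ with $\phi(av)=\mu(a)^{-1}|a|^{-9}\phi(v)$, the action being
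$$(\phi|g)(v)=\mu_2(\lambda(g))^{-1}|\lambda(g)|^{\frac92}\phi(gv).$$
The corresponding function on the group is $g\mapsto(\phi|g^{-1})(v_\infty)$, and its value at $\iota\,\n(Z)$ is $\phi(v(-Z))$.
We abbreviate $\phi(v(Z))$ to $\phi(Z)$. This function on $\J(\Q_p)$ determines $\phi$, because the big cell is dense. Extension by zero gives
$\cS(\J(\Q_p))\subset I_p$. When $\mu_{1p}$ and $\mu_{2p}$ are unramified, the vectors fixed by $\bG(\Z_p)$ are the multiples of the function $\phi^0$ that equals $1$ on
primitive integral vectors.

The primitive vectors of $\mathcal C(\Q_p)$ form a compact set, so $|\phi(Z)|\le C\|v(Z)\|^{-9}$ for both kinds of $\mu$.
Hence $\phi(Z)$ is bounded. It is also square integrable, because $\|v(Z)\|^{-18}dZ$ is the restriction to the big cell of a
$\bG(\Z_p)$-invariant measure on the compact space $\bG(\Q_p)/\bP(\Q_p)$.

\subsection{Jacquet integrals}
For $n\ge2$, let $K_n$ be the group of $m\in\Str(\Z_p)$ with $m\equiv1\bmod p^n$. Let $K_n'$ be the subgroup that preserves each of the three blocks.
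Both groups are compact and stable under transposition.

\begin{lemma}\label{orbit}
If $B\in p^{-e}\J(\Z_p)$ is invertible, then
$$K_nB\supset B+2p^{n+5e}\det(B)^2\J(\Z_p).$$
If $S\in\J_2(\Q_p)$ is invertible, then $K_n'S$ is open in $\J_2(\Q_p)$.
\end{lemma}

\begin{proof}
By scaling we may assume that $e=0$ and that $S$ is integral. Put $\Lambda=p^n\det(B)^2\J(\Z_p)$. For $h\in\Lambda$, the element $U_{B+h}U_B^{-1}$ lies in $K_n$
by \eqref{U}, and it sends $B$ to $B+2(h+\frac12U_hB^{-1})$. The map $h\mapsto\frac12U_hB^{-1}$ on $\Lambda$ fixes $0$ and has Lipschitz constant at most $|p^n\det(B)/2|<1$.
So $h\mapsto h+\frac12U_hB^{-1}$ maps $\Lambda$ onto itself. For the second claim, use the same argument with $B=(S,0,1)$ and $h\in\Lambda\cap\J_2(\Q_p)$.
\end{proof}

For each $\phi\in I_p$ there are $n\ge2$ and $e\ge0$ such that $\phi(Z)$ is invariant under $K_n$ and under translation by $p^e\J(\Z_p)$. For $\phi^0$ we can take $n=2$ and $e=0$.

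\begin{lemma}\label{stable}
Let $\phi$, $n$, $e$ be as above.
\begin{enumerate}
\item For invertible $B$, the integral $\hat\phi(B)=\int^\st\phi(Z)\psi((B,Z))\,dZ$ exists. The function $\hat\phi$ is the Fourier transform of $\phi$
on the set of invertible elements. It is $K_n$-invariant, it vanishes outside $p^{-e}\J(\Z_p)$, and
$$|\hat\phi(B)|\le|2p^{n+5e}\det(B)^2|^{-27}\sup_Z|\phi(Z)|.$$
\item For invertible $S\in\J_2(\Q_p)$, the integral $\phi_S(y,t)=\int^\st\phi(z,y,t)\psi((S,z))\,dz$ exists. It stabilizes uniformly for $(y,t)$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $\phi$ is a $K_n$-invariant distribution supported in $p^{-e}\J(\Z_p)$. On the compact open orbit $K_nB$ it is therefore a constant function.
The integral of $\phi(Z)\psi((B,Z))$ over a lattice $\Lambda$ is the mean value of this distribution on $B+\Lambda^\perp$, where $\Lambda^\perp$ is the dual lattice.
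So it equals that constant as soon as $B+\Lambda^\perp\subset K_nB$. Taking $\Lambda^\perp$ from Lemma \ref{orbit} and estimating trivially gives (1).

The same argument, with $K_n'$ in place of $K_n$, shows that $\phi_S(0,0)$ exists. Apply this to the vectors $\phi|\n(0,y,t)$.
Only finitely many of them occur when $(y,t)$ stays in a compact set, so (2) follows.
\end{proof}

Thus $w_B(\phi)=|\det B|^{9/2}L_p\,\hat\phi(B)$, where $L_p=L(1,\mu)L(5,\mu)L(9,\mu)$. A change of variables gives
\begin{equation}\label{equiv}
\begin{aligned}
\widehat{\phi|\n(X)}(B)&=\psi(-(B,X))\,\hat\phi(B),\\
\widehat{\phi|(m,a)}({}^tmB)&=\chi(a)^{-1}\mu_2(d(m))^{-1}|d(m)|^{-\frac92}\,\hat\phi(B).
\end{aligned}
\end{equation}
The singular elements have measure zero, so by Plancherel's theorem $\hat\phi$ determines $\phi$.
Let $I_p^{\rm reg}$ be the space of $\phi\in\cS(\J(\Q_p))$ whose Fourier transform is supported on invertible elements.

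\begin{prop}\label{sub}
Every non-zero submodule of $I_p$ contains $I_p^{\rm reg}$. Hence the submodule $A_p$ generated by $I_p^{\rm reg}$ is the unique irreducible submodule of $I_p$.
If $\mu_{1p}$ and $\mu_{2p}$ are unitary, then $A_p=I_p$.
\end{prop}

\begin{proof}
Let $V\ne0$ be a submodule and let $B$ be invertible. By \eqref{equiv} and (J2), there is $\phi\in V$ with $\hat\phi(B)=1$. For every large lattice $\Lambda$, the mean of
$\psi((B,X))\,\phi|\n(X)$ over $X\in\Lambda$ is an element of $V$ whose Fourier transform is the characteristic function of $B+\Lambda^\perp$. Such elements span $I_p^{\rm reg}$.
In the unitary case $I_p$ is unitary and admissible, so $I_p=A_p\oplus A_p^\perp$. The submodule $A_p^\perp$ does not contain $I_p^{\rm reg}$, so it is zero.
\end{proof}

\section{Automorphic forms on $GL_2(\A)$}\label{gl2}

We recall the theory of \cite{JL} in parallel notation. Realize $I_{1,p}={\rm Ind}(\mu_{1p},\mu_{2p})$ as the space of locally constant functions $\varphi$ on
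$\Q_p^2\smallsetminus\{0\}$ with $\varphi(av)=\mu(a)^{-1}|a|^{-1}\varphi(v)$, the action being
$$(\varphi|g)(v)=\mu_2(\det g)^{-1}|\det g|^{\frac12}\varphi(gv).$$
Write $\varphi(t)$ for the value at the column vector ${}^t(t,1)$. Then $\cS(\Q_p)\subset I_{1,p}$, and
$$(\varphi|\sigma)(t)=\mu(t)^{-1}|t|^{-1}\varphi(-1/t).$$
For $r\ne0$ put $\hat\varphi(r)=\int^\st\varphi(t)\psi(rt)\,dt$. The Whittaker functional of $\pi_p$ is $\varphi\mapsto L(1,\mu)\hat\varphi(1)$, so the Whittaker function of $\varphi$ satisfies
\begin{equation}\label{W}
W_\varphi(\diag(r,1))=\mu_2(r)|r|^{\frac12}L(1,\mu)\hat\varphi(r).
\end{equation}
In the unramified case let $\varphi^0$ be the function equal to $1$ on primitive vectors. Then $L(1,\mu)\hat\varphi^0(r)=1$ for $r\in\Z_p^\times$.
In the Steinberg case $\varphi(t)=O(|t|^{-2})$, so $\hat\varphi$ is continuous on all of $\Q_p$, and $\pi_p=\{\varphi:\hat\varphi(0)=0\}$.

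For $\varphi=\otimes_p\varphi_p\in\pi_\f$, put $a_\varphi(r)=\prod_pL(1,\mu_p)\hat\varphi_p(r)$, and extend linearly. Consider the cusp form $\xi_\varphi\in\pi$ with finite part $\varphi$ and with
the lowest weight vector at infinity. By \eqref{W}, its Whittaker expansion on $GL_2(\R)^+$ is, in classical terms,
\begin{equation}\label{fphi}
f_\varphi(t)=\sum_{r\in\Q_{>0}}c(r)\,r^{\frac{k-1}2}a_\varphi(r)\,\e(rt),\qquad{\rm Im}\,t>0.
\end{equation}
The left invariance of $\xi_\varphi$ under $\sigma$ reads
\begin{equation}\label{flaw}
t^{-k}f_\varphi(-1/t)=f_{\varphi|\sigma}(t).
\end{equation}

\section{Fourier--Jacobi expansions}\label{FJ}

Let $S\in\J_2$ be invertible. Over $\Q_p$, $\R$ or $\A_\f$, let $d_Sx$ be the measure on $\Ca^2$ that is self-dual for the Fourier transform
$$\cF\Phi(u)=\int\Phi(x)\psi(2\langle Sx,u\rangle)\,d_Sx .$$

\subsection{The non-archimedean case}
Put $\Ca_p=\Ca\otimes\Q_p$. The next proposition is the main step of the proof.

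\begin{prop}\label{factor}
Let $\phi\in I_p$, and let $S\in\J_2(\Q_p)$ be invertible. There are finitely many $\Phi_i\in\cS(\Ca_p^2)$ and $\varphi_i\in I_{1,p}$ such that, for all $x\in\Ca_p^2$ and $r\in\Q_p^\times$,
\begin{equation}\label{fac}
\hat\phi(B(S,x,r))=\sum_i\Phi_i(x)\,\hat\varphi_i(r),\qquad
\widehat{\phi|\sigma}(B(S,x,r))=\sum_i\cF\Phi_i(x)\,\widehat{\varphi_i|\sigma}(r).
\end{equation}
\end{prop}

\begin{proof}
For $\Phi\in\cS(\Ca_p^2)$ put
$$E_\Phi(y,t)=\int\Phi(x)\psi(-tS[x]-2\langle Sx,y\rangle)\,d_Sx .$$
Fourier inversion gives
\begin{equation}\label{inv}
\psi(tS[x])\int E_\Phi(y,t)\psi(2\langle Sx,y\rangle)\,d_Sy=\Phi(x).
\end{equation}
Let $\mathcal E$ be the span of the functions $\varphi(t)E_\Phi(y,t)$ with $\varphi\in I_{1,p}$. The operation on the left of \eqref{inv} is an automorphism of
$\cS(\Ca_p^2\times\Q_p)=\cS(\Ca_p^2)\otimes\cS(\Q_p)$, so $\mathcal E$ contains every Schwartz function. We shall show that $\phi_S\in\mathcal E$.
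All functions below are continuous, so it suffices to compare them for $t\neq0$.

\emph{Step 1: the action of $\sigma$.} Define an injective operator $T$ on functions on $\Ca_p^2\times\Q_p^\times$ by
$$T\xi(y,t)=\mu(t)^{-1}|t|^{-9}\psi(S[y]/t)\,\xi(y/t,-1/t).$$
The substitution $z\mapsto z+yy^*/t$ shows that $(\phi|\sigma)_S=T\phi_S$.
Since $S[u]$ is a sum of eight hyperbolic planes and $\int^\st\psi(-tab)\,da\,db=|t|^{-1}$, we have $\int^\st\psi(-tS[u])\,d_Su=|t|^{-8}$. Completing the square, we find
\begin{align*}
E_{\cF\Phi}(y,t)&=\int\Phi(x)\int^\st\psi\big(-tS[u]+2\langle S(x-y),u\rangle\big)\,d_Su\,d_Sx\\
&=|t|^{-8}\int\Phi(x)\psi(S[x-y]/t)\,d_Sx=|t|^{-8}\psi(S[y]/t)\,E_\Phi(y/t,-1/t).
\end{align*}
(One large lattice of $u$'s serves for all $x$ in the support of $\Phi$.) Therefore
\begin{equation}\label{TE}
T(\varphi E_\Phi)=(\varphi|\sigma)E_{\cF\Phi},\qquad\text{and so}\qquad T\mathcal E=\mathcal E.
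\end{equation}

\emph{Step 2: the region $|t|\le1$.} Choose $e\geq 0$ such that $\phi(Z)$ is invariant under translation by $p^e\J(\Z_p)$ and under the maps \eqref{mx} with $x\in p^e\oo_p^2$.
For such $x$ and for $|t|\le1$ we get $\phi(z+xy^*+yx^*,y,t)=\phi(z,y,t)$. Hence $\phi_S(y,t)=\psi(2\langle x,Sy\rangle)\phi_S(y,t)$, and so
\begin{equation}\label{supp}
\phi_S(y,t)=0\qquad\text{if }|t|\le1\text{ and }Sy\notin p^{-e}\oo_p^2 .
\end{equation}
Thus $1_{|t|\le1}\,\phi_S$ is a Schwartz function, and it lies in $\mathcal E$.

\emph{Step 3: the region $|t|>1$.} We have $T(1_{|t|>1}\,\phi_S)=1_{|t|<1}\,(\phi|\sigma)_S$. This is a Schwartz function, by Step 2 applied to $\phi|\sigma$.
So it lies in $\mathcal E=T\mathcal E$, and hence $1_{|t|>1}\,\phi_S\in\mathcal E$.

We can now write $\phi_S=\sum_i\varphi_iE_{\Phi_i}$, and then $(\phi|\sigma)_S=\sum_i(\varphi_i|\sigma)E_{\cF\Phi_i}$ by \eqref{TE}.
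Compute $\hat\phi(B(S,x,r))$ on a product of large lattices, choosing first the lattice for $t$, then that for $y$, and then that for $z$.
By \eqref{B} and Lemma \ref{stable}, the integral over $z$ produces $\phi_S$. The integral over $y$ is \eqref{inv}, and the integral over $t$ produces $\hat\varphi_i(r)$.
The same applies to $\phi|\sigma$. This gives \eqref{fac}, once the constant $dy/d_Sy$ is absorbed into the $\Phi_i$.
\end{proof}

We need to know more about the factors at the unramified primes and at the Steinberg primes. Let $\Phi^0$ be the characteristic function of $\oo_p^2$.

\begin{lemma}\label{unr}
Suppose that $\pi_p$ is unramified.
\begin{enumerate}
\item If $S\in\J_2(\Z_p)$ has unit determinant, then $\cF\Phi^0=\Phi^0$ and
$$L_p\,\hat\phi^0(B(S,x,r))=\Phi^0(x)\,L(1,\mu)\hat\varphi^0(r).$$
\item If $B\in\J(\Z_p)$ has unit determinant, then $L_p\,\hat\phi^0(B)=1$.
\end{enumerate}
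\end{lemma}

\begin{proof}
By (J1), (2) follows from (1). In (1) the lattice $\oo_p^2$ is self-dual, so $d_Sy=dy$ and $\cF\Phi^0=\Phi^0$. Put $\kappa=\phi^0_S(0,0)$.
By \eqref{supp} with $e=0$, both $\phi^0_S$ and $\kappa\varphi^0E_{\Phi^0}$ equal $\kappa\Phi^0(y)$ for $|t|\le1$. Both are fixed by $T$, so they agree everywhere.
It remains to show that $\kappa=(1-\alpha)(1-p^4\alpha)$, where $\alpha=\mu(p)p^{-9}$.

We have $\phi^0(z,0,0)=\alpha^l$, where $l\ge0$ is the least integer such that $p^lz$ and $p^l\det z$ are integral. The lattice on which the integral $\kappa$ stabilizes
does not depend on $\alpha$. So $\kappa$ is a polynomial in $\alpha$, and we may compute it for small $|\alpha|$. From $\alpha^l=(1-\alpha)\sum_{j\ge l}\alpha^j$ we get
$\kappa=(1-\alpha)\sum_{j\ge0}g_j\alpha^j$, where $g_0=1$ and
$$g_j=\sum_{\substack{u\in\J_2(\Z/p^j)\\\det u=0}}\psi\Big(\frac{(S,u)}{p^j}\Big)
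=p^{-j}\sum_{a\in\Z/p^j}\ \sum_{u\in\J_2(\Z/p^j)}\psi\Big(\frac{a\det u+(S,u)}{p^j}\Big).$$
Let $j\geq1$. If $p\mid a$, the inner sum vanishes, as one sees by shifting $u$ by multiples of $p^{j-1}$. If $p\nmid a$, then
$a\det u+(S,u)=a\det(u+\check S/a)-\det(S)/a$. As $\det$ is a sum of five hyperbolic planes over $\Z_p$, the inner sum is then $p^{5j}\psi(-\det(S)/ap^j)$.
Summing over $a$ gives $g_1=-p^4$, and $g_j=0$ for $j\ge2$.
\end{proof}

\begin{lemma}\label{steinberg}
If $\phi\in A_p$, then the $\varphi_i$ in Proposition \ref{factor} can be taken in $\pi_p$.
\end{lemma}

\begin{proof}
Only the Steinberg case needs proof. Let $\Omega\subset\J(\Q_p)$ be the open set of elements with invertible upper block, and let $\Sigma=\{B(S,x,0)\}$ be the set of its singular elements.
For any $\phi\in I_p$, formula \eqref{fac} extends $\hat\phi$ across $\Sigma$, continuously on each slice $S={\rm const}$. The extension is $K_n'$-invariant for large $n$.
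It is even continuous on $\Omega$: if $B_j\to B$ in $\Omega$, then for large $j$ Lemma \ref{orbit} gives $m_j\in K_n'$, with $m_j\to1$, such that $m_jB_j$ lies in the slice of $B$.

Let $V$ be the space of $\phi\in I_p$ with $\hat\phi|_\Sigma=0$. We may always take the $\Phi_i$ in \eqref{fac} linearly independent. Then $\phi\in V$ if and only if, for every $S$,
all $\hat\varphi_i(0)$ vanish, that is, all $\varphi_i$ lie in $\pi_p$. Clearly $V\supset I_p^{\rm reg}$, so it suffices to show that $V$ is a submodule.

The space $V$ is stable under $\sigma$ by \eqref{fac}, and under $\bN(\Q_p)$ by \eqref{equiv}. Let $\phi\in V$ and $g=(m,a)\in\bM(\Q_p)$. Let $q(B)$ be the determinant of the upper block of ${}^tm^{-1}B$.
By \eqref{equiv} and continuity, $\widehat{\phi|g}$ vanishes at every $B\in\Sigma$ with $q(B)\ne0$. The non-zero quadratic form $q$ is not divisible by the irreducible cubic form $\det$.
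So $q(B(S,x,0))$ is a non-zero polynomial in $(S,x)$, and these $B$ are dense in $\Sigma$. Hence $\phi|g\in V$, and \eqref{gen} finishes the proof.
\end{proof}

\subsection{The archimedean case}
Let $S\in\J_2(\R)_{>0}$, $y\in\Ca^2\otimes\C$ and ${\rm Im}\,t>0$. All that we need is the Fourier transform of a Gaussian in $16$ variables:
\begin{equation}\label{gauss}
\int\e(-S[x-y]/t)\,\e(2\langle Sx,u\rangle)\,d_Sx=t^8\,\e(tS[u]+2\langle Su,y\rangle).
\end{equation}
For real $y$ and purely imaginary $t$ this is the usual formula, since $(t/\sqrt{-1})^8=t^8$. The general case follows by analytic continuation.

\subsection{The global case}
Let $S\in\J_2(\Q)_{>0}$. For $\Phi\in\cS(\Ca^2\otimes\A_\f)$ put
$$\theta_\Phi(y,t)=\sum_{x\in\Ca^2}\Phi(x)\,\e(tS[x]+2\langle Sx,y\rangle).$$
Poisson summation and \eqref{gauss} give
\begin{equation}\label{tlaw}
t^{-8}\,\e(-S[y]/t)\,\theta_\Phi(y/t,-1/t)=t^{-8}\sum_{x\in\Ca^2}\Phi(x)\,\e(-S[x-y]/t)=\theta_{\cF\Phi}(y,t).
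\end{equation}

For $\phi=\otimes_p\phi_p\in A_\f$ and $B\in\J(\Q)_{>0}$, put $a_\phi(B)=\prod_pL_p\,\hat\phi_p(B)$, and extend linearly. Almost all factors are $1$ by Lemma \ref{unr}(2).
Now multiply the local identities together, using Lemma \ref{unr}(1) at almost all primes, and Proposition \ref{factor} with Lemma \ref{steinberg} at the others.
We obtain finitely many $\Phi_{S,i}\in\cS(\Ca^2\otimes\A_\f)$ and $\varphi_{S,i}\in\pi_\f$ such that, for $x\in\Ca^2$ and $r\in\Q_{>0}$,
\begin{equation}\label{gfac}
\begin{aligned}
a_\phi(B(S,x,r))&=\sum_i\Phi_{S,i}(x)\,a_{\varphi_{S,i}}(r),\\
a_{\phi|\sigma}(B(S,x,r))&=\sum_i\cF\Phi_{S,i}(x)\,a_{\varphi_{S,i}|\sigma}(r).
\end{aligned}
\end{equation}

\section{Proof of the main theorem}\label{proof}

Since $\prod_p|\det B|_p=\det(B)^{-1}$, the series \eqref{lift} is
$$F_\phi(Z)=\sum_{B\in\J(\Q)_{>0}}c(\det B)\det(B)^{\frac{k-1}2}a_\phi(B)\,\e((B,Z)).$$

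\subsection{Convergence}
Let $\phi=\otimes_p\phi_p$. Let $R$ be a finite set of primes outside which $\pi_p$ is unramified and $\phi_p=\phi^0$.
By Lemma \ref{stable}, there is an integer $N\geq1$ such that only $B\in N^{-1}\J(\Z)$ contribute, and $|\hat\phi_p(B)|\le C|\det B|_p^{-54}$ for $p\in R$.
For $p\notin R$ and $B\in\J(\Z_p)$ we have
$$|L_p\,\hat\phi^0(B)|\le|\det B|_p^{-138}.$$
If $p\nmid\det B$, this is Lemma \ref{unr}(2). If $p\mid\det B$, it follows from Lemma \ref{stable}, which gives the bound $p^{84}|\det B|_p^{-54}$ because $|L_p|\le8\le p^3$.
Also, $|c(r)|$ is the product of $|r|_p^{-1/2}$ over the Steinberg primes. Hence the $B$-th coefficient of $F_\phi$ is at most a constant times a fixed power of the positive integer
$N^3\det B$, and $N^3\det B\le(N\,\tr B)^3$. The number of positive definite $B\in N^{-1}\J(\Z)$ of bounded trace grows polynomially with the bound. On a compact subset of $\T$ we have
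$|\e((B,Z))|\le e^{-\epsilon\,\tr B}$ for some $\epsilon>0$. So $F_\phi$ converges absolutely and locally uniformly.

\subsection{Automorphy}
We check \eqref{law}, with $\ell=k+8$, on the generators \eqref{gen}.

For $\gamma=\n(X)$ it follows from \eqref{equiv}, because $\prod_p\psi_p(-(B,X))=\e((B,X))$.

Let $\gamma=(m,a)\in\bM(\Q)^+$ and $d=d(m)>0$. The map $m$ preserves the self-dual cone $\J(\R)_{>0}$, so ${}^tm$ permutes $\J(\Q)_{>0}$.
Since $\chi_\infty=\sgn^k$, \eqref{equiv} gives $a_{\phi|\gamma}({}^tmB)=\sgn(a)^kc(d)^{-1}d^{9/2}a_\phi(B)$. As $c$ is a character,
$$F_{\phi|\gamma}(Z)=\sgn(a)^k\,d^{\frac{k+8}2}F_\phi(mZ)=(F_\phi|_{k+8}\gamma)(Z).$$

Finally let $\gamma=\sigma$. Group the terms according to the upper block $S$ of $B$, and put $C(S)=c(\det S)\det(S)^{(k-1)/2}$. By \eqref{B}, \eqref{gfac} and \eqref{fphi},
\begin{align*}
F_\phi(z,y,t)&=\sum_{S\in\J_2(\Q)_{>0}}C(S)\,\e((S,z))\sum_i\theta_{\Phi_{S,i}}(y,t)\,f_{\varphi_{S,i}}(t),\\
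F_{\phi|\sigma}(z,y,t)&=\sum_{S\in\J_2(\Q)_{>0}}C(S)\,\e((S,z))\sum_i\theta_{\cF\Phi_{S,i}}(y,t)\,f_{\varphi_{S,i}|\sigma}(t).
\end{align*}
Applying \eqref{tlaw} and \eqref{flaw} to each term, we get
$$t^{-k-8}F_\phi(z-yy^*/t,\ y/t,\ -1/t)=F_{\phi|\sigma}(z,y,t).$$
This proves \eqref{law}.

\subsection{End of the proof}
At each prime where $\pi_p$ is ramified, choose $\phi_p\in I_p^{\rm reg}$ with $\hat\phi_p(1_3)\ne0$. Take $\phi_p=\phi^0$ elsewhere. Then $a_\phi(1_3)\ne0$, so $F_\phi\ne0$.
The representation $A_\f$ is irreducible by Proposition \ref{sub}, so Lemma \ref{dict} applies. The central character is $\chi$ by \eqref{equiv}.
The spherical vectors in $I_p$ span at most a line, so $F_\phi$ is a Hecke eigenform wherever $\phi$ is spherical. This proves (1), and all of (2) except its last sentence.

For (3), replace $\pi$ by $\pi\otimes(\eta^{-1}\circ\det)$. This changes neither $\mu_p$ nor $c$, so it does not change $F_\phi$. It replaces $\Pi$ by $\Pi\otimes(\eta^{-1}\circ\lambda)$.
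The latter has trivial central character, and $\bG(\A)/\A^\times=E_{7,3}^{\rm ad}(\A)$ by Hilbert's Theorem 90.

Lastly, let $f$ be non-CM. Then $\varphi\mapsto f_\varphi$ is injective. Indeed, if $f_\varphi=0$, then by strong approximation $\xi_\varphi$ vanishes on $\det^{-1}(U)$ for an open subgroup $U$ of finite index in $\A^\times/\Q^\times$.
So the twists of $\xi_\varphi$ by the characters trivial on $U$ have sum zero. They lie in pairwise inequivalent representations, so $\varphi=0$.

Now suppose that $F_\phi=0$ for some non-zero $\phi=\phi_R\otimes\bigotimes_{p\notin R}\phi^0$. By \eqref{law}, the kernel of $\phi\mapsto F_\phi$ is stable under $\bG'(\Q)$, and hence under $\bG'(\A_\f)$
by strong approximation. So by (J2) we may assume that $\hat\phi_R$ is non-zero at some point $(\diag(1,1,r_p))_{p\in R}$. Then the tensor $\sum_i\Phi_{S,i}\otimes\varphi_{S,i}$ for $S=1_2$ is non-zero.
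Take the $\Phi_{S,i}$ linearly independent. They remain so on the dense subset $\Ca^2$, so \eqref{gfac} forces every $f_{\varphi_{S,i}}$ to vanish. Hence every $\varphi_{S,i}$ is zero, a contradiction. \qed

\end{document}
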